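\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\newcommand{\Rat}{{\rm Rat}}
\newcommand{\proofend}{\hfill$\square$\par\medskip}
\newcommand{\prf}{\noindent{\em Proof.} }
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Twistor fibers on surfaces in the flag threefold]
{On the number of twistor fibers on surfaces of bidegree $(1,d)$
in the flag threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viewing the flag threefold as the twistor space of the complex projective plane,
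we determine how many twistor fibers an irreducible surface of bidegree $(1,d)$
can contain, for every $d\ge 2$.
We show that the possible numbers are exactly the integers from $0$ to $5d-5$.
We also show that the maximum is $3d-3$ among smooth surfaces,
and we give the equation of every surface which exceeds this value.
\end{abstract}

\maketitle

\section{Introduction}
Twistor theory translates questions on self-dual 4-manifolds into
complex geometry \cite{AHS}.
The twistor space is a complex threefold fibered over the 4-manifold in
rational curves, which are called the {\em twistor fibers}.
A complex surface in the twistor space defines a multi-valued orthogonal complex
structure on the base, and this structure is completely indeterminate at those
points whose fiber lies in the surface.
The number of such fibers is therefore a basic conformal invariant of the surface.
By a theorem of Hitchin \cite{Hi}, only two compact twistor spaces are K\"ahler.
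They are $\CP_3$ over the 4-sphere, and the flag threefold $\FF$ over $\CP_2$.

In $\CP_3$, Salamon and Viaclovsky \cite{SV} showed that a smooth quadric contains
at most two twistor fibers unless it contains infinitely many,
and Armstrong, Povero and Salamon \cite{APS} showed that the maximum for smooth
cubics is five. See \cite{AB} for estimates in higher degree.
The corresponding problem in $\FF$ was taken up by
Altavilla, Ballico, Brambilla and Salamon \cite{ABBS}.
They solved it for surfaces of bidegree $(1,1)$, and gave a general bound
of B\'ezout type, which is $d^2+d+1$ in bidegree $(1,d)$ with $d\ge2$.
A bound of Miyaoka type for conics on smooth surfaces was obtained in \cite{ABB1}.
The article \cite{ABB2} is devoted to bidegree $(1,d)$.
It contains the bound $d+1$ for twistor fibers in general position, and
irreducible surfaces with any number of twistor fibers up to $d+2$.
Thus for arbitrary configurations the maximum was only known to lie between
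$d+2$ and a quadratic function of $d$.

In this article we solve the problem in bidegree $(1,d)$ for all $d\ge2$.
An irreducible surface of this bidegree is the graph of a holomorphic foliation on
the plane, and its twistor fibers project to lines.
In Section \ref{ss:conics} we observe that each of these lines contains at most $d$
singular points of the foliation, while any two of them meet at a singular point.

The discussion then splits into two cases.
In Section \ref{ss:nonconc} we treat the case where the lines have no common point,
using Langer's inequality for line arrangements \cite{La}.
In Section \ref{ss:conc} we treat the remaining case, and find
a single exceptional family of surfaces, parameterized by rational functions $r$
of degree $d$.
We see in Section \ref{ss:lens} that the twistor fibers on these surfaces
correspond to the solutions of $\ol z=r(z)$.
This equation is familiar from gravitational lensing, and the largest number of
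its solutions is known by the work of Khavinson and Neumann \cite{KN} and
of Rhie \cite{Rh}.
In Section \ref{s:constr} we construct smooth surfaces with many twistor fibers,
as well as irreducible surfaces with a prescribed number of them.

The results are collected in Section \ref{ss:main}.
We show that {\em an irreducible surface of bidegree $(1,d)$ with exactly $n$
twistor fibers exists if and only if $0\le n\le 5d-5$} (Theorem \ref{thm:irr}),
and that {\em the maximum is $3d-3$ both for normal and for smooth surfaces}
(Theorem \ref{thm:smooth}).
These are our main results.
We also show that {\em for $d\ge3$, the largest number of pairwise disjoint
smooth conics on a smooth surface of bidegree $(1,d)$ is again $3d-3$}
(Theorem \ref{thm:conics}).
In Section \ref{ss:ext} we relate the extremal case to Hirzebruch's
line arrangements.

We have to point out a conflict with the literature.
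Theorems 1.4 and 1.5 of \cite{ABB2} (in the numbering of the arXiv version)
assert that an irreducible surface cannot contain five twistor fibers when $d=2$,
nor six when $d=3$.
These two assertions are not correct, the true maxima being five and ten.
In the Appendix we write down counterexamples which can be checked by
substitution. No result of \cite{ABB2} is used in our proofs.

\section{Surfaces of bidegree $(1,d)$}
\subsection{Some generalities on the flag threefold}\label{ss:gen}
We first fix notation, referring to \cite{ABBS} for details.
For vectors in $\CC^3$, we write $p\cdot\ell=p_0\ell_0+p_1\ell_1+p_2\ell_2$,
and $\times$ denotes the vector product. The flag threefold is
$$
\FF=\{(p,\ell)\in\CP_2\times\CP_2\mid p\cdot\ell=0\},
$$
and the first projection $\pi_1:\FF\to\CP_2$ is a $\CP_1$-bundle.
A {\em smooth conic} in $\FF$ is a curve of the form
$$
C_{q,m}=\{(p,\ell)\in\FF\mid p\cdot m=0,\ q\cdot\ell=0\},\qquad q\cdot m\neq0.
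$$
It is mapped isomorphically by $\pi_1$ to the line $\{p\cdot m=0\}$,
the inverse being $p\mapsto(p,p\times q)$.
We call this line {\em the line of the conic}.
The twistor fiber over a point $q\in\CP_2$ is the conic $C_q:=C_{q,\ol q}$.
Distinct twistor fibers are of course disjoint.

A unitary matrix $U$ acts on $\FF$ by $(p,\ell)\mapsto(Up,\ol U\ell)$,
and sends $C_q$ to $C_{Uq}$.
Two surfaces related in this way are said to be {\em unitarily equivalent}.
The real structure $(p,\ell)\mapsto(\ol\ell,\ol p)$ preserves every twistor fiber
and exchanges the two degrees of a surface.
So for our problem it does not matter in which of the two variables
the equation of the surface is linear. We take it to be linear in $\ell$.
Namely, a surface of bidegree $(1,d)$ will mean a divisor
\begin{align}\label{S}
S=\{(p,\ell)\in\FF\mid V(p)\cdot\ell=0\},
\end{align}
where $V=(V_0,V_1,V_2)$ is a triple of forms of degree $d$ with
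$p\times V(p)\not\equiv0$.
Adding to $V$ a polynomial multiple of $p$ does not change $S$.
{\em Throughout this article we assume $d\ge2$}, and an irreducible surface
is understood to be reduced.

By the Euler sequence, $V$ gives a section of $T\CP_2\otimes\ms O(d-1)$.
We denote its zero scheme by $Z$. It is defined by $p\times V(p)=0$.
When $Z$ is finite, it is the singular scheme of the foliation defined by $V$, and
its length is
\begin{align}\label{length}
c_2\big(T\CP_2\otimes\ms O(d-1)\big)=d^2+d+1.
\end{align}
Over the affine plane $\{p=(x,y,1)\}$, we can eliminate
$\ell_2=-x\ell_0-y\ell_1$ and identify $\FF$ with $\CC^2\times\CP_1$.
If we put
\begin{align}\label{PQ}
P=(V_0-xV_2)(x,y,1),\qquad Q=(V_1-yV_2)(x,y,1),
\end{align}
then $Z$ is defined by $P=Q=0$, and $S$ is defined by
\begin{align}\label{loc}
P(x,y)\,\ell_0+Q(x,y)\,\ell_1=0.
\end{align}
The following facts are standard.

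\begin{lemma}\label{lemma:Z}
The projection $\pi_1:S\to\CP_2$ is an isomorphism over the complement of $Z$.
The surface $S$ is irreducible if and only if $Z$ is finite.
In that case, $S$ is smooth if and only if $Z$ is reduced.
\end{lemma}

\prf
The first assertion is clear from \eqref{loc}, which also shows
$\pi_1^{-1}(Z)\subset S$.
If $Z$ contains a curve, its preimage is a component of $S$ which does not
dominate the plane, so $S$ is reducible.
If $Z$ is finite, then $\pi_1^{-1}(Z)$ is 1-dimensional, so the divisor $S$ has a
single component, of multiplicity one.
Finally, by \eqref{loc}, a point of $S$ is singular exactly when
$P=Q=0$ and $\ell_0\,dP+\ell_1\,dQ=0$ hold there.
Hence $S$ is smooth if and only if $dP$ and $dQ$ are linearly independent
at every point of $Z$, in each affine chart.
\proofend

\subsection{Conics on a surface of bidegree $(1,d)$}\label{ss:conics}
We next describe the position of the lines of conics with respect to $Z$.

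\begin{lemma}\label{lemma:d}
Let $S$ be irreducible, $C_{q,m}$ a smooth conic on $S$, and $L$ its line.
Then there are forms $\alpha$ and $\beta$ on $L$, of degrees $d-1$ and $d$,
such that
\begin{align}\label{ab}
V(p)=\alpha(p)\,p+\beta(p)\,q\qquad(p\in L).
\end{align}
The scheme $Z\cap L$ has length exactly $d$.
\end{lemma}

\prf
Since $q\notin L$, the vectors $p$ and $q$ span a subbundle
$\ms O_L(-1)\oplus\ms O_L$ of the trivial bundle of rank three on $L$.
The inclusion $C_{q,m}\subset S$ means $V(p)\cdot(p\times q)=0$ on $L$.
In other words, $V|_L$ takes values in this subbundle, and this gives \eqref{ab}.
It follows that $p\times V(p)=\beta(p)\,(p\times q)$ on $L$.
As $p\times q$ vanishes nowhere on $L$, the scheme $Z\cap L$ is defined by
$\beta=0$. We have $\beta\not\equiv0$ because $Z$ is finite.
\proofend

\begin{lemma}\label{lemma:meet}
The lines of two disjoint smooth conics on an irreducible surface $S$ are distinct,
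and their intersection point belongs to $Z$.
\end{lemma}

\prf
Over a common point of the two lines, the two conics provide two different points
of $S$. By Lemma \ref{lemma:Z}, such a point belongs to the finite set $Z$.
\proofend

\begin{remark}{\em
Suppose that an irreducible surface $S$ contains the twistor fibers over $n$ points,
of which at most $k$ lie on any line.
Then at most $k$ of the lines of these fibers pass through any point.
Looking at the intersection points on one of the lines, we obtain
$n\le(k-1)d+1$ from the two lemmas.
The case $k=2$ is the bound in \cite[Theorem 1.1]{ABB2}.}
\end{remark}

\section{Twistor fibers as an arrangement of lines}
In this section $S$ is an irreducible surface of bidegree $(1,d)$.

\subsection{The case where the lines have no common point}\label{ss:nonconc}
We use the following consequence of the orbifold Miyaoka--Yau inequality.

\begin{theorem}[{Langer \cite[Proposition 11.3.1]{La}}]\label{thm:langer}
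Given $n\ge3$ distinct lines in $\CP_2$, let $t_i$ be the number of points lying on
exactly $i$ of them.
If no point lies on more than $2n/3$ of the lines, then
$$
\sum_{i\ge2}i\,t_i\ge\frac{n^2}3+n.
$$
\end{theorem}

The counting in the next proof is the one which yields Han's bound in the weak
Dirac conjecture; see \cite{Ha} and \cite[Corollary 1.2]{dZ}.

\begin{proposition}\label{prop:nonconc}
Let $\ms C$ be a set of pairwise disjoint smooth conics on $S$, whose lines do not
all pass through one point. Then $\ms C$ has at most $3d-3$ elements.
If it has exactly $3d-3$ elements, then each of the lines meets the others in
exactly $d$ points.
\end{proposition}

\prf
An infinite set with this property has arbitrarily large finite subsets with the
same property. So we may assume that $\ms C$ has $n<\infty$ elements, and
clearly $n\ge3$.
By Lemmas \ref{lemma:d} and \ref{lemma:meet}, we get $n$ distinct lines,
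each of which meets the others in at most $d$ points.

Suppose that some point lies on $i>2n/3$ of the lines.
One of our lines misses this point, and it meets the $i$ lines in $i$ distinct
points. Hence $i\le d$, and so $n<3d/2\le3d-3$.

If there is no such point, Theorem \ref{thm:langer} applies.
The sum $\sum_{i\ge2} i\,t_i$ counts the pairs of a line and an intersection point
on it. Therefore
$$
\frac{n^2}3+n\le\sum_{i\ge2}i\,t_i\le nd,
$$
which gives $n\le3d-3$.
If $n=3d-3$, then the second inequality is an equality,
and this is the last assertion.
\proofend

\subsection{The case where the lines have a common point}\label{ss:conc}
We write $o$ for the point $(0,0,1)\in\CP_2$.
The lines through $o$ are parameterized by their directions
$e=(e_0,e_1)\in\CP_1$.
The line with direction $e$ is the line of exactly one twistor fiber,
namely the one over $q=(\ol e_1,-\ol e_0,0)$.
In the coordinates of \eqref{loc}, this fiber is given by
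$$
(x,y)=te\quad(t\in\CC),\qquad(\ell_0:\ell_1)=(\ol e_0:\ol e_1).
$$
We decompose the pair \eqref{PQ} into homogeneous parts as
$(P,Q)=W_0+W_1+\dots+W_{d+1}$, where $W_k=(P_k,Q_k)$ is of degree $k$.
Comparing the powers of $t$, we see that the fiber is contained in $S$
if and only if
\begin{align}\label{cond}
P_k(e)\,\ol e_0+Q_k(e)\,\ol e_1=0\qquad\text{for all }k.
\end{align}
We also note that the top part is radial:
\begin{align}\label{top}
W_{d+1}=-g(x,y)\,(x,y),\qquad\text{where }g(x,y):=V_2(x,y,0).
\end{align}
The following surfaces are those for which \eqref{cond} is a single equation.

\begin{definition}{\em
Let $r$ be a rational function of degree $d$.
Write $r(z)=-A(1,z)/B(1,z)$ with coprime binary forms $A$ and $B$ of degree $d$.
We denote by $S_r\subset\FF$ the surface defined by
$$
A(p_0,p_1)\,\ell_0+B(p_0,p_1)\,\ell_1=0.
$$}
\end{definition}

\begin{proposition}\label{prop:conc}
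If $S$ is not of the form $S_r$, then at most $2d-1$ twistor fibers on $S$ have
a line passing through $o$.
\end{proposition}

\prf
Suppose first that $g\not\equiv0$.
By \eqref{top}, the condition \eqref{cond} for $k=d+1$ reads
$g(e)\,(|e_0|^2+|e_1|^2)=0$. This has at most $d$ solutions in $\CP_1$.

So we assume $g\equiv0$.
Suppose next that $P_iQ_k-P_kQ_i\not\equiv0$ for some $i<k\le d$.
If $e$ satisfies \eqref{cond}, then $W_i(e)$ and $W_k(e)$ are annihilated by the
same non-zero linear form, so this determinant vanishes at $e$.
Hence there are at most $i+k\le2d-1$ solutions.

It remains to consider the case where $g$ and all these determinants vanish
identically.
Take a non-zero $W_k$, and divide it by the greatest common divisor of its entries.
We obtain a pair $(A,B)$ of coprime forms, of some degree $s\le d$.
Every $W_i$ is then a polynomial multiple of $(A,B)$, and so
$(P,Q)=G\cdot(A,B)$ for a polynomial $G$.
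Since $Z$ is finite, $G$ is a non-zero constant, which we absorb into $(A,B)$.
As $g\equiv0$, the form $V_2$ is divisible by $p_2$.
Subtracting $(V_2/p_2)\,p$ from $V$, we may assume $V_2=0$, and then
$$
V=p_2^{\,d-s}\,\big(A(p_0,p_1),\,B(p_0,p_1),\,0\big).
$$
Using finiteness of $Z$ once more, we get $s=d$. Thus $S$ is of the form $S_r$.
\proofend

\subsection{The surfaces associated to rational functions}\label{ss:lens}
For a rational function $r$ of degree $d$, we consider the equation
\begin{align}\label{lens}
\ol z=r(z)
\end{align}
on the sphere $\CC\cup\{\infty\}$, and write $n(r)$ for the number of its
solutions. This is finite, because every solution is a fixed point of the
holomorphic map $z\mapsto\ol{r\big(\ol{r(z)}\big)}$, whose degree is $d^2>1$.

\begin{proposition}\label{prop:Sr}
The surface $S_r$ is irreducible, and is singular along the curve
$\pi_1^{-1}(o)$. In particular it is not normal.
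It contains exactly $n(r)$ twistor fibers.
\end{proposition}

\prf
For $V=(A,B,0)$ we have $p\times V=(-p_2B,\ p_2A,\ p_0B-p_1A)$.
The form $p_0B-p_1A$ is not zero, since $A$ and $B$ are coprime and $d\ge2$.
So $Z$ consists of $o$ and finitely many points of the line $\{p_2=0\}$,
and $S_r$ is irreducible by Lemma \ref{lemma:Z}.
As $P=A$ and $Q=B$ vanish to order $d\ge2$ at $o$, the equation \eqref{loc}
shows that $S_r$ is singular along $\pi_1^{-1}(o)$.

Let $C_q$ be a twistor fiber on $S_r$, and suppose that its line $L$ misses $o$.
This means $q_2\neq0$.
The last entry of \eqref{ab} gives $\alpha p_2+\beta q_2=0$, so that
$$
V(p)=\alpha(p)\Big(p-\frac{p_2}{q_2}\,q\Big)\qquad(p\in L).
$$
The form $\alpha$ has degree $d-1\ge1$, so $V$ vanishes somewhere on $L$.
This is impossible because $o$ is the only common zero of $A$ and $B$.
Hence the line of every twistor fiber on $S_r$ passes through $o$.
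For these fibers, \eqref{cond} is the equation
$A(e)\ol e_0+B(e)\ol e_1=0$, which is \eqref{lens} for $z=e_1/e_0$.
\proofend

A unitary transformation fixing $o$ induces a rotation $u$ of the $z$-sphere,
and every rotation arises in this way.
It replaces $r$ by $\ol u\circ r\circ u^{-1}$, where $\ol u$ is the M\"obius
transformation with conjugate coefficients, and it moves the solutions of
\eqref{lens} by $u$.
We call a solution {\em degenerate} if the derivative of $r$ there has norm one
for the spherical metric.
At a finite solution $z$, we have $|r(z)|=|z|$, so this just means $|r'(z)|=1$.
Equivalently, the real Jacobian of $r(z)-\ol z$ vanishes at $z$.

\begin{theorem}\label{thm:KN}
Let $d\ge2$.
\begin{itemize}
\item[(i)] {\em (Khavinson--Neumann \cite[Theorem 1]{KN})}
For any rational function $r$ of degree $d$, the equation \eqref{lens} has at most
$5d-5$ solutions in $\CC$.
\item[(ii)] {\em (Rhie \cite{Rh})}
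There is a rational function $r$ of degree $d$ for which \eqref{lens} has
$5d-5$ solutions in $\CC$, none of which is degenerate.
\end{itemize}
\end{theorem}

See \cite{LSL1} for a detailed analysis of Rhie's functions.
The article \cite{LSL2} repairs a small inaccuracy in the proof of (i), and shows
that the non-degeneracy in (ii) holds whenever the bound is attained.

Since the set of solutions is finite, we can always arrange by a rotation that
$\infty$ is not a solution. Hence (i) implies
\begin{align}\label{5d}
n(r)\le5d-5.
\end{align}
In particular, the function in (ii) has no solution at $\infty$.

\section{Constructions of surfaces}\label{s:constr}
\subsection{Smooth surfaces with many twistor fibers}
The following surfaces are modeled on the Fermat arrangement of lines.

\begin{proposition}\label{prop:fermat}
Put $k=d-1$. The equation
\begin{align}\label{fermat}
\det\begin{pmatrix}
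1&1&1\\
p_0^k&p_1^k&p_2^k\\
p_0\ell_0&p_1\ell_1&p_2\ell_2
\end{pmatrix}=0
\end{align}
defines a smooth irreducible surface of bidegree $(1,d)$ in $\FF$, which contains
at least $3d-3$ twistor fibers.
\end{proposition}

\prf
Let $\zeta^k=1$ and $q=(1,-\ol\zeta,0)$.
On the fiber $C_q$ we have $p_0=\zeta p_1$ and $\ell_0=\ol\zeta\ell_1$.
Hence the first two columns in \eqref{fermat} agree on $C_q$, and $C_q$ lies on the
surface.
Permuting the coordinates cyclically, we obtain $3k$ distinct twistor fibers.

The surface is of the form \eqref{S} with $V_i=\lambda_ip_i$, where
$$
\lambda_0=p_2^k-p_1^k,\qquad\lambda_1=p_0^k-p_2^k,\qquad\lambda_2=p_1^k-p_0^k.
$$
A point $p$ belongs to $Z$ if and only if $\lambda_i(p)$ takes the same value for
all $i$ with $p_i\neq0$.
If no coordinate vanishes, then since $\lambda_0+\lambda_1+\lambda_2=0$, this means
$p_0^k=p_1^k=p_2^k$, which gives $k^2$ points.
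If exactly one coordinate vanishes, say $p_0$, it means $p_1^k+p_2^k=0$, which gives
$3k$ points in total.
The three coordinate points also belong to $Z$.
Thus $Z$ has exactly $k^2+3k+3=d^2+d+1$ points.
By \eqref{length} it is reduced, and we conclude by Lemma \ref{lemma:Z}.
\proofend

\subsection{Surfaces with a prescribed number of twistor fibers}
We first show that the numbers $n(r)$ have no gap.
The values $d-1,d+1,\dots,5d-5$ are known to occur by \cite{BHJR}.
The argument below also gives the values of the other parity.

\begin{lemma}\label{lemma:inter}
For any integer $n$ with $d-1\le n\le5d-5$, there is a rational function $r$ of
degree $d$ such that $n(r)=n$.
\end{lemma}

\prf
Let $\Rat_d$ be the space of rational functions of degree $d$.
It is Zariski-open in $\CP_{2d+1}$.

If $r$ has a degenerate solution, then by a rotation we can move the solution to
$0$ and make $r'(0)=1$, so that
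\begin{align}\label{nf}
r(z)=z+bz^2+O(z^3).
\end{align}
The number $b$ is determined up to sign.
We call the solution a {\em fold} if ${\rm Re}\,b\neq0$.
Let $\Sigma\subset\Rat_d$ be the set of functions which have a degenerate solution.
It is closed since the sphere is compact.
Let $\Sigma'\subset\Sigma$ be the set of functions which have either two
degenerate solutions, or a degenerate solution which is not a fold.

We claim that the semi-algebraic set $\Sigma'$ has real codimension at least two.
The tangent space of $\Rat_d$ at $r$ is
$H^0(r^*T\CP_1)\simeq H^0(\ms O(2d))$.
As $2d\ge3$, we can prescribe the 2-jet of a section of $\ms O(2d)$ at one point,
or its 1-jets at two distinct points.
Hence the maps
$$
(r,z)\mapsto j^2_zr,\qquad(r,z,z')\mapsto\big(j^1_zr,\,j^1_{z'}r\big)
\quad(z\neq z')
$$
to the spaces of holomorphic jets are submersions.
Being a degenerate solution imposes three independent real conditions on the jet,
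and not being a fold imposes one more.
Forgetting the points $z$ and $z'$, we see that the two parts of $\Sigma'$ have
codimension at least $6-4$ and $4-2$ respectively. This proves the claim.
Consequently the complement $\ms U$ of the closure of $\Sigma'$ is a connected
open subset of $\Rat_d$, and it contains the complement of $\Sigma$.

Next we show that for any $r\in\ms U$,
\begin{align}\label{jump}
|n(\tilde r)-n(r)|\le1\qquad\text{for all $\tilde r$ sufficiently close to $r$.}
\end{align}
By compactness, every solution for $\tilde r$ is close to a solution for $r$.
By the implicit function theorem, exactly one is close to each non-degenerate
solution.
Apart from these, $r$ has at most one solution, and it is a fold.
We normalize it as in \eqref{nf} and write $z=\xi+i\eta$, so that
$r(z)-\ol z=2i\eta+bz^2+O(z^3)$.
The equation ${\rm Im}\,(\tilde r(z)-\ol z)=0$ can be solved for $\eta$ as a smooth
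function of $\xi$ and $\tilde r$.
After substituting this, ${\rm Re}\,(\tilde r(z)-\ol z)$ becomes a function of
$\xi$ depending smoothly on $\tilde r$, and it is
$({\rm Re}\,b)\,\xi^2+O(\xi^3)$ for $\tilde r=r$.
Its second derivative does not vanish near $\xi=0$ when $\tilde r$ is close to $r$,
so it has at most two zeros there.
Thus the fold is replaced by $0$, $1$ or $2$ solutions, and we get \eqref{jump}.

Now the function $z^{-d}$ has exactly $d-1$ solutions, namely the $(d-1)$-th roots
of unity, and they are non-degenerate.
The function in Theorem \ref{thm:KN} (ii) has exactly $5d-5$ solutions, again all
non-degenerate. So both functions belong to $\ms U$.
If an integer $n$ between these two values were not attained on $\ms U$, then by
\eqref{jump} the sets $\{n(r)<n\}$ and $\{n(r)>n\}$ would split $\ms U$ into two
non-empty open subsets. This contradicts connectedness.
\proofend

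For smaller numbers we add one more term to the equation of $S_r$.

\begin{lemma}\label{lemma:small}
For any integer $n$ with $0\le n\le d-1$, there is an irreducible surface of
bidegree $(1,d)$ with exactly $n$ twistor fibers.
\end{lemma}

\prf
Choose a non-zero binary form $h$ of degree $d$ such that $h(1,z)$ vanishes at
exactly $n$ of the $(d-1)$-th roots of unity.
For a real number $c>0$, let $S(c)$ be the surface given by
$$
V=\big(-p_0^d,\ p_1^d,\ c\,h(p_0,p_1)\big).
$$
The last entry of $p\times V$ is $D:=p_0p_1(p_0^{d-1}+p_1^{d-1})$,
which defines $d+1$ distinct lines through $o$.
On such a line, write $p=(e_0,e_1,p_2)$ with $e$ fixed.
Then $(-e_0^d,e_1^d)=\lambda e$ for some $\lambda\neq0$, and $p\in Z$ means
$\lambda p_2=c\,h(e)$.
So $Z$ is finite, and $S(c)$ is irreducible.

We have $W_d=(-x^d,y^d)$ and $W_{d+1}=-c\,h(x,y)\,(x,y)$, and all other $W_k$
vanish.
Hence \eqref{cond} says that $z=e_1/e_0$ satisfies $\ol z=z^{-d}$ and $h(1,z)=0$.
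Therefore exactly $n$ twistor fibers on $S(c)$ have a line through $o$.
It remains to exclude other twistor fibers for a suitable $c$.

A line which misses $o$ meets $\{D=0\}$ transversely, so its intersection with $Z$
is reduced.
If it is the line of a smooth conic on the surface, then by Lemma \ref{lemma:d} it
contains $d\ge2$ distinct points of $Z$, and by Lemma \ref{lemma:Z} it determines
the conic.
Hence $S(1)$ contains only finitely many smooth conics $C_{q,m}$ with $m_2\neq0$.
The automorphism of $\FF$ which multiplies $p_2$ by $c$ and $\ell_2$ by $c^{-1}$
sends $S(1)$ to $S(c)$.
It sends $C_{q,m}$ to a twistor fiber if and only if
$$
(m_0,\,m_1,\,c^{-1}m_2)=\mu\,(\ol q_0,\,\ol q_1,\,c\,\ol q_2)
$$
for some $\mu\neq0$.
If $(m_0,m_1)\neq(0,0)$, the first two entries determine $\mu$, and then the last
one holds for at most one value of $c$.
If $(m_0,m_1)=(0,0)$, the condition forces $q=m=o$.
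But $C_{o}$ is not contained in $S(1)$, since $V\cdot(p\times o)=-D$ does not vanish
identically on the line $\{p_2=0\}$.
So all but finitely many $c$ give a required surface.
\proofend

\section{Conclusions, and the extremal arrangements}
\subsection{The number of twistor fibers}\label{ss:main}
We now put the results together. We recall that $d\ge2$.

\begin{theorem}\label{thm:irr}
An irreducible surface of bidegree $(1,d)$ in $\FF$ contains at most $5d-5$ twistor
fibers, and each integer from $0$ to $5d-5$ is the number of twistor fibers on some
such surface.
If the number is greater than $3d-3$, then the surface is unitarily equivalent to
$S_r$ for a rational function $r$ of degree $d$.
\end{theorem}

\prf
Suppose that $S$ contains more than $3d-3$ twistor fibers, possibly infinitely many.
By Proposition \ref{prop:nonconc}, their lines have a common point, and by a unitary
transformation we may assume that it is $o$.
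Since $3d-3\ge2d-1$, Proposition \ref{prop:conc} shows that $S$ is of the form $S_r$.
Then by Proposition \ref{prop:Sr} and \eqref{5d}, it contains at most $5d-5$ twistor
fibers.
The numbers from $d-1$ to $5d-5$ occur by Proposition \ref{prop:Sr} and
Lemma \ref{lemma:inter}, and the smaller ones by Lemma \ref{lemma:small}.
\proofend

\begin{theorem}\label{thm:smooth}
A normal irreducible surface of bidegree $(1,d)$ in $\FF$ contains at most $3d-3$
twistor fibers. The smooth surface \eqref{fermat} contains exactly $3d-3$.
\end{theorem}

\prf
The surfaces $S_r$ are not normal by Proposition \ref{prop:Sr}.
So the bound follows from Theorem \ref{thm:irr}, and it is attained by
Proposition \ref{prop:fermat}.
\proofend

On a smooth surface with $d\ge3$, the same bound holds without any reality
condition on the conics. This is a counterpart in $\FF$ of the classical problem
of counting skew lines on surfaces in $\CP_3$.

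\begin{theorem}\label{thm:conics}
If $d\ge3$, the largest number of pairwise disjoint smooth conics on a smooth
irreducible surface of bidegree $(1,d)$ in $\FF$ is $3d-3$.
\end{theorem}

\prf
By Propositions \ref{prop:nonconc} and \ref{prop:fermat}, it is enough to consider
$n\ge2$ such conics whose lines have a common point.
This point belongs to $Z$ by Lemma \ref{lemma:meet}.
As $Z$ is reduced, each line contains $d-1$ further points of $Z$ by
Lemma \ref{lemma:d}.
Hence $1+n(d-1)\le d^2+d+1$, namely $n\le d(d+1)/(d-1)$.
This is at most $3d-3$, because $3(d-1)^2-d(d+1)=(2d-1)(d-3)\ge0$.
\proofend

\subsection{Extremal arrangements}\label{ss:ext}
An arrangement of $3k$ lines is said to have the {\em Hirzebruch property} if each
line meets the others in exactly $k+1$ points; see \cite{Pa}.
By Proposition \ref{prop:nonconc}, if an irreducible surface contains the twistor
fibers over $3d-3$ points which are not all collinear, then the lines of these fibers
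have the Hirzebruch property.
Besides the Fermat arrangements, three exceptional reflection arrangements
arise in this way.

\begin{proposition}
The icosahedral, Klein and Wiman arrangements, of $15$, $21$ and $45$ lines,
are formed by the lines of all twistor fibers on an irreducible surface of bidegree
$(1,6)$, $(1,8)$ and $(1,16)$ respectively.
\end{proposition}

\prf
These arrangements consist of the mirrors of the unitary reflection groups
$G_{23}$, $G_{24}$ and $G_{27}$. We use the following facts from \cite{ST, LT}.
The basic invariants $f_1,f_2,f_3$ have degrees $(2,6,10)$, $(4,6,14)$ and
$(6,12,30)$ respectively, and have no common zero in $\CP_2$.
Their Jacobian vanishes exactly on the mirrors, and the mirrors form a single orbit.

Put $V=\nabla f_1\times\nabla f_2$.
Its degree $d$ is $6$, $8$ or $16$, so the number of mirrors is $3d-3$.
On a mirror $\{p\cdot\ol q=0\}$, invariance under the reflection gives
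$q\cdot\nabla f_1=q\cdot\nabla f_2=0$.
So $V$ is a multiple of $q$ there, and $C_q$ lies on the surface.

We check that $Z$ is finite.
At a point of $Z$ where $V\neq0$, Euler's identity gives $f_1=f_2=0$, and there are
only finitely many such points.
A curve along which $V=0$ is a mirror, since the Jacobian is $V\cdot\nabla f_3$.
By symmetry, $V$ would then vanish on all the mirrors, which is impossible as
$V\not\equiv0$ and $3d-3>d$.
Thus the surface is irreducible.
It has no other twistor fiber by Proposition \ref{prop:nonconc}.
\proofend

\section{Appendix. Explicit examples in low degree}
Here we give the counterexamples mentioned in the Introduction.

\subsection{}
For $r(z)=z^d$, the surface $S_r$ is defined by
$$
p_1^d\,\ell_0-p_0^d\,\ell_1=0,
$$
and it is irreducible by Proposition \ref{prop:Sr}.
On the twistor fiber over $(\ol z,-1,0)$ we have $p_1=zp_0$ and
$\ell_1=\ol z\ell_0$, so the left-hand side becomes $(z^d-\ol z)\,p_0^d\,\ell_0$.
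This vanishes if $z=0$ or $z^{d+1}=1$.
On the twistor fiber over $(1,0,0)$ we have $p_0=\ell_0=0$, so it also lies on the
surface.
Thus we obtain $d+3$ twistor fibers over collinear points.
This gives five fibers for $d=2$ and six for $d=3$, contrary to
\cite[Theorems 1.4 and 1.5]{ABB2}.
According to the introduction of that article, an essential tool in the proofs of
these two theorems is a lemma saying that $d+3$ collinear twistor fibers force the
surface to be reducible.
The present example shows that this lemma fails for every $d\ge2$.

\subsection{}
For $d=3$, the surface \eqref{fermat} is
$$
p_0(p_2^2-p_1^2)\,\ell_0+p_1(p_0^2-p_2^2)\,\ell_1+p_2(p_1^2-p_0^2)\,\ell_2=0.
$$
It contains the twistor fibers over the six points
$(1,\pm1,0)$, $(0,1,\pm1)$ and $(\pm1,0,1)$.
So six twistor fibers occur in bidegree $(1,3)$ even on a smooth surface,
and over points which are not all collinear.

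\end{document}
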